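\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\hfill\rule{5pt}{5pt}\par\medskip}

\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}\def\NN{{\mathbb N}}
\def\cH{{\cal H}}\def\cF{{\cal F}}\def\cD{{\cal D}}\def\cT{{\cal T}}
\def\bQ{{\mathbf Q}}\def\bB{{\mathbf B}}
\newcommand{\lda}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hp}{\hat p}

\begin{document}

\begin{center}
{\LARGE\sffamily Quantization of B\"acklund defects\\[2mm]
in the nonlinear Schr\"odinger model}
\end{center}
\begin{center}
Claude\\
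Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

\begin{abstract}
We construct and solve the quantum nonlinear Schr\"odinger (NLS) model with finitely many defects given by frozen B\"acklund transformations. The construction is made directly in the continuum and covers both signs of the coupling. The jump of the field at a defect becomes the lowering operator of an $sl_2$ representation, and this identity defines the domain of the energy form. The resulting Hamiltonian is self-adjoint and commutes with a self-adjoint momentum. Its Heisenberg equations are exactly the normal ordered defect conditions. In the focusing case, unitarity forces the B\"acklund parameter to be quantized. On the line, the model is unitarily equivalent to the Bose gas without defects. On the circle, a Baxter operator has a complete set of Bethe eigenvectors and simple spectrum, and its eigenvalues solve Baxter's equation. In both geometries, carrying the defects through the whole gas produces a ratio of Baxter operators.
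\end{abstract}

\section{Introduction}

A point impurity usually destroys the solvability of a one-dimensional interacting system. The search for exceptions began in factorized scattering theory. There, Delfino, Mussardo and Simonetti \cite{DMS} found that a nontrivial bulk scattering matrix is hard to combine with a defect that both reflects and transmits. Konik and LeClair \cite{KL} then studied defects that only transmit.

Classical models of such defects were discovered by Bowcock, Corrigan and Zambon \cite{BCZ}. Their field is discontinuous, and its two boundary values are related by a B\"acklund transformation frozen at one point. The NLS version appeared in \cite{CZ}, and its conserved quantities were obtained to all orders in \cite{VC}. Two Hamiltonian descriptions followed. Avan and Doikou \cite{AD} placed $sl_2$ variables at the defect and tied them to the bulk by sewing conditions. Caudrelier and Kundu \cite{CK} showed that the defect conditions are canonical transformations for an equal-space Poisson bracket.

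The quantum theory is less well understood. Corrigan and Zambon \cite{CZ} left the quantum version of the NLS defect open. Caudrelier and Kundu end \cite{CK} by asking for a quantum integrable system with these defect conditions, and they point to Baxter's $Q$ operator, whose classical limit is a B\"acklund transformation \cite{PG,KS}. Several neighbouring problems have been studied. Transmission matrices have been found by the bootstrap and compared with classical defects \cite{KL,BCZ2}. Inhomogeneous monodromy matrices give integrable impurities and their Bethe equations, mainly on the lattice \cite{EPR,HK,Do,DK}. A different, reflecting impurity for quantum NLS was treated in \cite{CMR}. To our knowledge, however, no self-adjoint continuum Hamiltonian has been shown to produce nonlinear frozen B\"acklund conditions. There are two obstacles. The conditions contain a square root of fields taken at one point, and already the classical brackets of the charges with the sewing conditions contain $\delta(0)$ \cite{AD}.

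The aim of this paper is to construct this Hamiltonian for NLS and to solve it. We impose only the annihilation half of the sewing conditions, and we impose it on states. On the component of a state in which the defects are empty, the defect condition is then linear. The contact interaction between the particles generates all the nonlinear terms. For any number of particles and defects, and for both signs of the coupling, we prove the following.
\begin{itemize}
\item There is a self-adjoint local Hamiltonian whose Heisenberg equations are the NLS equation and the normal ordered frozen B\"acklund conditions (Theorem \ref{th_heis}). It commutes with a self-adjoint momentum (Theorem \ref{th_P}). The range of defect parameters that we use is sharp (Proposition \ref{nogo}).
\item On the line, a unitary operator removes the defects (Theorem \ref{th_line}).
\item On the circle, the Bethe ansatz is complete and the joint spectrum of the conserved quantities is simple (Theorem \ref{th_circle}). For repulsive coupling, all eigenstates are listed in Corollary \ref{cor_rep}.
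\item In both cases, the operator that carries the defects through the gas is a ratio of Baxter operators.
\end{itemize}

Some ingredients come from earlier work. The $sl_2$ variables and the classical sewing conditions are those of \cite{AD}. For attractive coupling, our momentum operator is the chiral Dicke Hamiltonian, which Rupasov and Yudson \cite{RY} solved on the line by Bethe ansatz. Our method of images adapts Gutkin's integral-reflection operators \cite{Gu,EOS}; see \cite{PS} for related formulas without defects. The use of a wave equation to prove essential self-adjointness goes back to Chernoff \cite{Ch}. Without defects, the model is that of Lieb and Liniger \cite{LL}, for which completeness is proved in \cite{HO} on the line and in \cite{Dor} on the circle with repulsion. Our proofs do not use these completeness results.

The paper is organized as follows. Section \ref{sec_model} defines the model and derives its equations of motion. Section \ref{sec_images} develops the method of images and applies it to the momentum. Section \ref{sec_solution} solves the model on the line and on the circle. The last section discusses the results and what remains open.

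\section{The quantum NLS model with defects}\label{sec_model}

\subsection{Classical defect conditions and the defect space}

Let $X$ be the line $\RR$ or the circle $\RR/L\ZZ$, with defects at distinct points $\xi_1,\dots,\xi_M$. Away from them the classical field obeys
\begin{equation}
iq_t+q_{xx}=2c|q|^2q\,,\qquad c\in\RR\setminus\{0\}\,.
\end{equation}
The defect at $\xi_r$ has two real parameters $a_r,b_r$. We drop the index $r$ when one defect is under discussion. Let $u$ and $v$ be the values of the field at $\xi-0$ and $\xi+0$, put
\[
w=v-u\,,\qquad \sigma=v+u\,,
\]
and let primes denote the same quantities for the $x$-derivatives of the field. The frozen B\"acklund conditions are
\begin{equation}\label{classical}
w'=iaw+\Omega\sigma\,,\qquad
w_t=-aw'+i\Omega\sigma'-icw(|u|^2+|v|^2)\,,\qquad
\Omega^2=b^2+c|w|^2\,.
\end{equation}
For $c=-1$ these are the conditions of \cite{VC,CK}, whose $(\alpha,\beta,\Omega)$ is our $(a,b,-\Omega)$.

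To quantize the defect, set
\begin{equation}
\kappa_m=m\big(2b+c(m-1)\big)\,,\qquad E_m=a^2m+\frac c2\sum_{j=0}^{m-1}\kappa_j\,.
\end{equation}
Let $d$ be the least positive integer with $\kappa_d=0$, and put $d=\infty$ if there is none. The defect space $V$ has an orthogonal basis $|m\ra$, $0\le m<d$, with $\la m|m\ra=(\kappa_1\cdots\kappa_m)^{-1}$. Scalar products are antilinear in the first argument. On $V$ we define
\begin{equation}
n|m\ra=m|m\ra\,,\quad S|m\ra=|m-1\ra\,,\quad S^\dagger|m\ra=\kappa_{m+1}|m+1\ra\,,\quad \Omega=b+cn\,,
\end{equation}
with $S|0\ra=0$. Since $\kappa_{m+1}-\kappa_m=2(b+cm)$, one has
\begin{equation}\label{sl2}
[S,S^\dagger]=2\Omega\,,\quad[\Omega,S]=-cS\,,\quad S^\dagger S=\kappa_n\,,\quad \Omega(\Omega-c)=b(b-c)+cS^\dagger S\,.
\end{equation}
The last identity replaces the square root in \eqref{classical}. If $b=0$, then $V$ is one-dimensional and the defect is absent. Otherwise the scalar product is positive exactly when
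\begin{equation}\label{positive}
b>0\qquad\text{and}\qquad\big(\,c>0\quad\text{or}\quad 2b/|c|\in\NN\,\big)\,.
\end{equation}
For $c>0$, $V$ is a lowest weight representation of $su(1,1)$. For $c<0$, it is the $su(2)$ representation of spin $s=b/|c|$, and $d=2s+1$. We assume \eqref{positive} at every defect, except in statements that explicitly allow other real parameters. In those statements $\la\,,\ra$ may be indefinite.

\subsection{The Hamiltonian}

Let $\cF_N=L^2_{\rm sym}(X^N)$, and let the quantum field act by $(\psi(x)F)(x_2,\dots,x_N)=\sqrt N\,F(x,x_2,\dots,x_N)$. From now on $u=\psi(\xi-0)$ and $v=\psi(\xi+0)$, and similarly for $w$, $\sigma$ and the primed quantities. The states with $N$ quanta, including those held by the defects, form the space
\[
\cH_N=\bigoplus_{m}\cF_{N-|m|}\otimes|m\ra\,,\qquad m=(m_1,\dots,m_M)\,,\quad 0\le m_r<d_r\,,\quad |m|=\sum_rm_r\le N\,.
\]
We call $\Psi_0\in\cF_N$ the \emph{top component} of $\Psi\in\cH_N$, and we write $\iota F=F\otimes|0\ra$.

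Let $\cH^1_N$ consist of the vectors whose components are of Sobolev class $H^1$ on the powers of $X\setminus\{\xi_1,\dots,\xi_M\}$ and which satisfy the \emph{sewing condition}
\begin{equation}\label{sewing}
w_r\Psi=S_r\Psi\,,\qquad r=1,\dots,M\,.
\end{equation}
This condition determines $\Psi$ from its top component $F$. Indeed, it gives
\begin{equation}\label{defJ}
\Psi=JF:=\sum_m w_1^{m_1}\cdots w_M^{m_M}F\otimes|m\ra\,,\qquad\qquad w_r^{d_r}F=0\quad\text{if }d_r<\infty\,.
\end{equation}
On $\cH^1_N$ we consider the Hermitian form
\begin{equation}\label{form}
h(\Phi,\Psi)=h_0(\Phi,\Psi)+\sum_{\rm defects}\Big(\tfrac12\la\sigma\Phi,\Omega\sigma\Psi\ra+ia\la u\Phi,v\Psi\ra-ia\la v\Phi,u\Psi\ra+\la\Phi,E_n\Psi\ra\Big)\,,
\end{equation}
where $h_0(\Phi,\Psi)=\int\big(\la\psi_x\Phi,\psi_x\Psi\ra+c\la\psi^2\Phi,\psi^2\Psi\ra\big)dx$ and derivatives are taken away from the defects.

\begin{proposition}\label{prop_H}
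The form $h$ is densely defined, closed and bounded below. It therefore defines a self-adjoint operator $H$ on $\cH_N$. On the circle, $H$ has compact resolvent.
\end{proposition}
\prf The trace of an $H^1$ function $F$ on a diagonal $x_i=x_j$, or on either side of $x_j=\xi_r$, has squared norm at most $\varepsilon\|\nabla F\|^2+C_\varepsilon\|F\|^2$ for every $\varepsilon>0$. Hence $h$ is bounded below, its form norm is equivalent to the $H^1$ norm, and \eqref{sewing} defines a closed subspace. Compactness follows from Rellich's theorem.

For density, fix $m$ and a smooth $g\in\cF_{N-|m|}$ with compact support away from the defects. Let $\eta_r$ be bounded by $1$, supported in $[\xi_r,\xi_r+\varepsilon]$, and smooth except for a unit jump at $\xi_r$. Then $[w_r,\psi^\dagger(\eta_{r'})]=\delta_{rr'}$. For $F=\prod_r\psi^\dagger(\eta_r)^{m_r}g$, the vector $JF$ lies in $\cH^1_N$ and tends to $\prod_rm_r!\;g\otimes|m\ra$ as $\varepsilon\to0$. \finprf

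\subsection{Admissible wave functions}

We regard functions on $X^N$ as $\Lambda^N$-periodic functions on $\RR^N$, where $\Lambda=\{0\}$ for the line and $\Lambda=L\ZZ$ for the circle. The \emph{walls} are the hyperplanes $x_i-x_j\in\Lambda$ (particle walls) and $x_j\in\xi_r+\Lambda$ (defect walls). They cut $\RR^N$ into open convex \emph{chambers}, whose faces of codimension one we call \emph{facets}. A symmetric function $F$ with compact support in $X^N$ is \emph{piecewise smooth} if on each chamber $C$ it agrees with some $F_C\in C^\infty(\RR^N)$. Differential operators act chamber by chamber. We use
\begin{equation}
\hp_j=-i\partial_j\,,\qquad D=\sum_j\partial_j\,,\qquad\Delta=\sum_j\partial_j^2\,,\qquad\bQ(\lda)=\prod_j(\lda-\hp_j)\,.
\end{equation}
The operator $\bQ(\lda)$ will be our Baxter operator. Its coefficients generate all symmetric polynomials in the $\hp_j$.

\begin{definition}
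A piecewise smooth function $F$ is \emph{admissible} if the following relations hold to infinite order on every facet:
\begin{align}
(\partial_i-\partial_j-c)F_{C_+}&=(\partial_i-\partial_j+c)F_{C_-}&&\text{on particle walls,}\label{wall1}\\
(\partial_j-ia-b)F_{C_+}&=(\partial_j-ia+b)F_{C_-}&&\text{on defect walls.}\label{wall2}
\end{align}
Here $C_\pm$ are the two adjacent chambers, and $x_i-x_j$, respectively $x_j$, is larger in $C_+$. We write $\cD_N$ for the space of admissible $F$ such that $w_r^{d_r}F=0$ whenever $d_r<\infty$.
\end{definition}

At order zero, \eqref{wall1} is the Lieb--Liniger \emph{contact condition} $(\partial_i-\partial_j)F=cF$ at $x_i=x_j+0$. Similarly, \eqref{wall2} at order zero is $K_0F=0$, where
\[
K_m=w'-iaw-(b+cm)\sigma\,.
\]

\begin{lemma}\label{criterion}
A piecewise smooth $F$ is admissible if and only if, for all $k\ge0$, $\Delta^kF$ satisfies the contact condition and $K_0D^kF=0$ at every defect.
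\end{lemma}
\prf For \eqref{wall2}, it suffices to note that $D$ is transversal to the defect walls. For \eqref{wall1}, let $\delta=\partial_i-\partial_j$ and $g=(\delta-c)F_{C_+}$. Since $F$ is invariant under the reflection in the wall, the difference of the two sides has the same Taylor series as $g$ plus its mirror image. So \eqref{wall1} means that $\delta^{2k}g=0$ on the facet for all $k$. As $2\Delta-\delta^2$ contains only tangential derivatives, this is equivalent to $\Delta^kg=0$ there for all $k$. \finprf

The operators $u,v,u',v',\dots$ preserve piecewise smoothness and the contact condition. Those attached to different defects, or to opposite sides of one defect, commute. On one side, the order of two limits selects a chamber. Thus $v'vF$ and $vv'F$ are, with the same normalization, the limits of $\partial_2F$ and $\partial_1F$ from $\xi<x_1<x_2$. On functions satisfying the contact condition we therefore have
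\begin{equation}\label{comm}
[v',v]=cv^2\,,\quad[u',u]=-cu^2\,,\quad[w',w]=c\sigma w\,,\quad[w',\sigma]=[\sigma',w]=c(u^2+v^2)\,.
\end{equation}
These relations turn the linear condition $K_0F=0$ into the nonlinear one.

\begin{lemma}\label{algebra}
Let $a,b$ be arbitrary real numbers. Let $F$ be piecewise smooth and satisfy the contact condition and $K_0F=K_0DF=0$. Put $\phi_m=w^mF$ and $\phi_{-1}=0$. Then
\begin{align}
K_m\phi_m&=0\,,\label{A1}\\
w^mDF&=(D+iam)\phi_m+\tfrac12\kappa_m\sigma\phi_{m-1}\,,\label{A2}\\
w^m\Delta F&=(\Delta-E_m)\phi_m+\tfrac12\kappa_m(\sigma'+ia\sigma)\phi_{m-1}\,.\label{A3}
\end{align}
If $d<\infty$, then also
\begin{equation}\label{A4}
w^d\,\bQ(\lda)F=Z(\lda)\,\bQ(\lda)\phi_d\,,\qquad Z(\lda)=\prod_{j=0}^{d-1}(\lda-a+ib+icj)\,.
\end{equation}
\end{lemma}
\prf By \eqref{comm}, $K_{m+1}w=wK_m$. This gives \eqref{A1}, without using $K_0DF=0$. Equation \eqref{A2} follows by induction from $wD=Dw+w'$ and \eqref{A1}.

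Next apply \eqref{A1} to $DF$ and insert \eqref{A2}. We have $K_mD=DK_m+w''-iaw'-(b+cm)\sigma'$, and
\[
K_m\sigma\phi_{m-1}=\big(-c\sigma^2+c(u^2+v^2)\big)\phi_{m-1}=-2c\,uv\,\phi_{m-1}\,.
\]
After eliminating $w'\phi_m$ by \eqref{A1}, the result is
\begin{equation}\label{wpp}
w''\phi_m=-a^2\phi_{m+1}+(b+cm)(\sigma'+ia\sigma)\phi_m+c\kappa_m\,uv\,\phi_{m-1}\,.
\end{equation}
Now assume \eqref{A3} for $m$ and apply $w$. Use $w\Delta=\Delta w+w''$, \eqref{wpp} and $w\sigma'=\sigma'w-c(u^2+v^2)$. The terms acting on $\phi_{m-1}$ add up to $-\frac c2\kappa_m(u^2+v^2-2uv)\phi_{m-1}=-\frac c2\kappa_m\phi_{m+1}$. Since $E_{m+1}=E_m+a^2+\frac c2\kappa_m$, we obtain \eqref{A3} for $m+1$.

Finally, $w\bQ(\lda)=\bQ(\lda)(\lda w+iw')$. Put $z_j=\lda-a+ib+icj$. From \eqref{comm}, $K_0F=0$ and $2b=-c(d-1)$ we get
\[
(\lda w+iw')\,v^ku^lF=(z_k\,v-z_{d-1-l}\,u)\,v^ku^lF\,.
\]
So every monomial in $(\lda w+iw')^dF$ carries the factor $z_0\cdots z_{d-1}$, and their sum is $Z(\lda)(v-u)^dF$. \finprf

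By \eqref{A4}, $\cD_N$ is stable under $\bQ(\lda)$, and hence under $D$ and $\Delta$.

\subsection{B\"acklund transformations as Heisenberg equations}

Let $F\in\cD_N$ and $\Psi=JF\in\cH^1_N$. Applying Lemma \ref{algebra} at one defect after another gives
\begin{align}
w'\Psi&=(iaS+\Omega\sigma)\Psi\quad\text{at each defect}\,,\label{xpart}\\
JDF&=D\Psi+\sum_{\rm defects}\big(ian+\tfrac12S^\dagger\sigma\big)\Psi\,,\label{JD}\\
J(-\Delta F)&=-\Delta\Psi+\sum_{\rm defects}\big(E_n-\tfrac12S^\dagger(\sigma'+ia\sigma)\big)\Psi\,.\label{JDelta}
\end{align}

\begin{proposition}\label{symmetric}
For arbitrary real defect parameters, $F,G\in\cD_N$ and $\Phi\in\cH^1_N$,
\[
h(\Phi,JF)=\la\Phi,J(-\Delta F)\ra\,,\qquad\la JG,JDF\ra=-\la JDG,JF\ra\,.
\]
\end{proposition}
\prf The components of $\Psi=JF$ satisfy the contact condition. Green's formula therefore reads
\begin{equation}\label{green}
\la\Phi,-\Delta\Psi\ra=h_0(\Phi,\Psi)+\tfrac12\sum_{\rm defects}\big(\la\sigma\Phi,w'\Psi\ra+\la w\Phi,\sigma'\Psi\ra\big)\,.
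\end{equation}
Add the defect terms of \eqref{JDelta}. Those containing $\sigma'$ cancel because $w\Phi=S\Phi$. By \eqref{xpart}, what remains at each defect is
\[
\tfrac12\la\sigma\Phi,\Omega\sigma\Psi\ra+\tfrac{ia}2\big(\la\sigma\Phi,w\Psi\ra-\la w\Phi,\sigma\Psi\ra\big)+\la\Phi,E_n\Psi\ra\,,
\]
which is the defect term of \eqref{form}. For $\Phi=JG$, integration by parts gives
\begin{equation}\label{parts}
\la D\Phi,\Psi\ra+\la\Phi,D\Psi\ra=-\tfrac12\sum_{\rm defects}\big(\la w\Phi,\sigma\Psi\ra+\la\sigma\Phi,w\Psi\ra\big)\,.
\end{equation}
By \eqref{sewing}, the terms $\frac12S^\dagger\sigma$ of \eqref{JD} cancel the right-hand side. \finprf

Under \eqref{positive}, it follows that $J\cD_N$ lies in the domain of $H$. The momentum $P$ is the symmetric operator on $J\cD_N$ given by the second of the formulas
\begin{equation}
HJF=J(-\Delta F)\,,\qquad PJF=J(-iDF)\,.
\end{equation}
We show in Theorem \ref{th_P} that $J\cD_N$ is a core for both operators. Below, $[H,O]$ denotes the form $\la H\Phi,O\Psi\ra-\la\Phi,OH\Psi\ra$, and similarly for $P$. A normal ordered product such as $u^\dagger Su$ denotes the form $\la u\Phi,Su\Psi\ra$.

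\begin{theorem}\label{th_heis}
As forms on $\bigoplus_NJ\cD_N$, one has $i[H,\psi]=i\psi_{xx}-2ic\,\psi^\dagger\psi\psi$ in the sense of distributions away from the defects. At each defect $w=S$, and
\begin{align}
-i[P,S]&=w'=iaS+\Omega\sigma\,,\label{qx}\\
i[H,S]&=-aw'+i\Omega\sigma'-ic\,(u^\dagger Su+v^\dagger Sv)\,.\label{qt}
\end{align}
\end{theorem}
\prf Fields smeared away from the defects preserve the sewing condition and commute with the defect terms of $h$. So only $h_0$ contributes to $[H,\psi]$, and the canonical commutation relations give the bulk equation.

Let $O$ act on one defect space. Apply \eqref{green} and \eqref{parts} to the pair $\Phi$, $O\Psi$, and use \eqref{sewing} and \eqref{xpart}--\eqref{JDelta} for $\Phi$ and $\Psi$. The terms at the other defects cancel as before, and we find
\begin{align*}
-i[P,O]&=-ia[n,O]+\tfrac12\sigma^\dagger[S,O]-\tfrac12[S^\dagger,O]\sigma\,,\\
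[H,O]&=[E_n,O]+\tfrac12\sigma^\dagger[\Omega,O]\sigma-\tfrac12(\sigma'+ia\sigma)^\dagger[S,O]-\tfrac12[S^\dagger,O](\sigma'+ia\sigma)\,.
\end{align*}
Take $O=S$. The first line gives \eqref{qx}. Since $[E_n,S]=-(a^2+\frac c2S^\dagger S)S$, the second gives
\[
[H,S]=-a^2S+\Omega(\sigma'+ia\sigma)-\tfrac c2\,(S^\dagger SS+\sigma^\dagger S\sigma)\,.
\]
By the sewing condition, $S^\dagger SS=w^\dagger Sw$. Also $w^\dagger Sw+\sigma^\dagger S\sigma=2(u^\dagger Su+v^\dagger Sv)$. This proves \eqref{qt}. \finprf

Equations \eqref{qx} and \eqref{qt} are the classical conditions \eqref{classical} in normal order, with no correction terms.

\section{A method of images and the conserved momentum}\label{sec_images}

\subsection{Unfolding the walls}

We need a large supply of admissible functions. Let $\cT_N$ be the space of \emph{test functions}: smooth symmetric functions on $X^N$ whose support is compact and avoids the walls. They lie in $\cD_N$ and satisfy $Jf=\iota f$. In this subsection the defect parameters are arbitrary real numbers.

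\begin{proposition}\label{images}
To $f\in\cT_N$ one can associate linearly a family $f^C\in C^\infty(\RR^N)$, indexed by the chambers, with the following properties.
\begin{enumerate}
\item One has $f^C=f$ on $C$. If $f$ vanishes on a ball centred in $C$, so does $f^C$.
\item For adjacent chambers, \eqref{wall1} and \eqref{wall2} hold identically on $\RR^N$.
\item The construction commutes with permutations, periods and symmetric polynomials in the $\hp_j$.
\end{enumerate}
\end{proposition}
\prf Fix $C$, and let $\epsilon_j$ be the standard basis of $\RR^N$. For each wall $\varpi$, let $\nu$ be the normal $\pm(\epsilon_i-\epsilon_j)$ or $\pm\epsilon_j$ that points away from $C$. Put $(\theta,\gamma)=(0,c)$ for a particle wall, and $(\theta,\gamma)=(\pm a,b)$ for a defect wall with $\nu=\pm\epsilon_j$. In either orientation, the wall relation reads
\[
(\partial_\nu-i\theta+\gamma)F_{\rm near}=(\partial_\nu-i\theta-\gamma)F_{\rm far}\,,
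\]
where the near side is the side of $C$. It is solved by $F_{\rm near}=R_\varpi F_{\rm far}$, with
\[
(R_\varpi g)(x)=g(x)-2\gamma\int_0^\infty e^{(i\theta-\gamma)t}g(x-t\nu)\,dt\,.
\]
We define
\begin{equation}\label{sum_images}
f^C=\sum_{C'}\Big(\prod_{\varpi\text{ separating }C\text{ from }C'}R_\varpi\Big)(f\,1_{C'})\,.
\end{equation}
Each $f1_{C'}$ is smooth with compact support. If $o\in C$ and $y\in C'$, every normal in the product satisfies $\nu\cdot(y-o)>0$. So these normals lie in an open half-space, and the product is a well-defined convolution, independent of the order of its factors. The value $f(y)$ contributes only at points $x=y+\sum t_\nu\nu$ with $t_\nu\ge0$. At such points $(x-y)\cdot(y-o)\ge0$, and hence
\[
|x-o|\ge|y-o|\,.
\]
Therefore $f^C$ on a ball centred at $o$ depends only on $f$ in that ball. This shows that the sum is locally finite and proves property 1.

Let two chambers be adjacent across $\varpi$, and fix $C'$. The corresponding terms of \eqref{sum_images} have the same factors, except for one extra $R_\varpi$ for the chamber that $\varpi$ separates from $C'$. So property 2 holds term by term. Property 3 is clear from the formula. \finprf

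Let $\mu$ be a symmetric distribution on $\RR^N$ with compact support. We denote by $\mu\star f$ the function equal to the convolution $\mu*f^C$ on each chamber $C$. By Proposition \ref{images} it has compact support in $X^N$ and is admissible. For every symmetric polynomial $e$,
\begin{equation}\label{commute}
e(\hp)(\mu\star f)=\mu\star(e(\hp)f)\,.
\end{equation}

We apply this to the two equations
\begin{equation}\label{TW}
\partial_tF=-(D+i\alpha)F\,,\qquad\qquad\partial_t^2F=(\Delta-\alpha)F\,,\qquad\alpha\in\RR\,.
\end{equation}
A solution is called admissible if $F(t)$ is admissible for all $t$, the $F_C$ are smooth in $(t,x)$, and the supports are compact locally uniformly in $t$. On $\RR^N$, both equations are solved by convolution with symmetric distributions of compact support. So admissible solutions exist for all Cauchy data in $\cT_N$.

\begin{proposition}\label{unique}
For either equation in \eqref{TW}:
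\begin{enumerate}
\item an admissible solution with Cauchy data in $\cD_N$ stays in $\cD_N$;
\item an admissible solution with zero Cauchy data vanishes.
\end{enumerate}
\end{proposition}
\prf We use induction on $N$, for all real parameters at once. The case $N=0$ is trivial.

For the first claim, take a defect with $d\le N$ and put $G=w^dF$. Since $\kappa_d=0$, equations \eqref{A2} and \eqref{A3} give $w^dD=(D+iad)w^d$ and $w^d\Delta=(\Delta-E_d)w^d$ on admissible functions. So all $D^kG$ and $\Delta^kG$ are images of admissible functions under $w^d$. By \eqref{A1} and Lemma \ref{criterion}, $G$ is admissible for the model in which $b$ is replaced by $b+cd$. It solves \eqref{TW} with a shifted $\alpha$, with $N-d$ particles and zero data. Hence $G=0$ by induction.

For the second claim, fix $t_0$ and $g\in\cT_N$. For the first equation, take an admissible solution $G$ with $G(t_0)=g$. For the second, take one with $G(t_0)=0$ and $G_t(t_0)=g$. By the first claim, $F$ and $G$ stay in $\cD_N$. By Proposition \ref{symmetric}, the quantity
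\[
\la JG,JF\ra\,,\qquad\text{respectively}\qquad\la JG_t,JF\ra-\la JG,JF_t\ra\,,
\]
is independent of $t$, and hence zero. At $t_0$ it equals $\la g,F(t_0)\ra$. As $g$ is arbitrary, $F(t_0)=0$. \finprf

\subsection{Conservation of momentum}

We return to the assumption \eqref{positive}.

\begin{theorem}\label{th_P}
The operators $H$ and $P$ are essentially self-adjoint on $J\cD_N$, and the unitary group $U(y)=e^{-iyP}$ commutes with $H$.
\end{theorem}
\prf Choose $\alpha$ with $H+\alpha\ge1$ and put $\Gamma(t)=\cos(t\sqrt{H+\alpha})$. Let $\mu_t$ be the convolution kernel of $\cos(t\sqrt{\alpha-\Delta})$ on $\RR^N$, and let $\tau_y$ be the Dirac mass at $(y,\dots,y)$. Let $\cD'_N$ be spanned by the functions $\mu\star f$, where $f\in\cT_N$ and $\mu$ is a finite convolution product of such kernels. Repeated use of Proposition \ref{unique} gives $\cD_N'\subset\cD_N$. The vector $\Psi(t)=J((\mu_t*\mu)\star f)$ solves $\Psi_{tt}=-(H+\alpha)\Psi$ with $\Psi_t(0)=0$. Therefore
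\begin{equation}\label{cosine}
\Gamma(t)J(\mu\star f)=J((\mu_t*\mu)\star f)\,.
\end{equation}

The space $J\cD'_N$ is dense. Indeed, if $\Theta$ is orthogonal to it, then \eqref{cosine} shows that
\[
(H+\alpha+1)^{-1}\Theta=\int_0^\infty e^{-t}\,\Gamma(t)\Theta\,dt
\]
is orthogonal to $\iota\cT_N$. This vector lies in $\cH^1_N$ and has zero top component, so it vanishes.

Next let $\Theta$ be orthogonal to $(H+\alpha+1)J\cD'_N$, and let $\Psi\in J\cD'_N$. The function $k(t)=\la\Theta,\Gamma(t)\Psi\ra$ is bounded on $\RR$ and satisfies $k''=k$. So $k=0$, and $\Theta=0$. Thus $J\cD_N'$ is a core for $H$.

By Proposition \ref{symmetric}, the map $J(\mu\star f)\mapsto J((\tau_y*\mu)\star f)$ preserves scalar products. It is therefore well defined, and it extends to a strongly continuous unitary group $U(y)$. By \eqref{cosine}, this group commutes with every $\Gamma(t)$, and hence with the resolvent of $H$. On $J\cD'_N$ its derivative is $-iP$. A dense invariant subspace on which a unitary group is differentiable is a core for its generator \cite[Theorem VIII.10]{RS}. So $P$ is essentially self-adjoint on $J\cD'_N$. The same is then true of its symmetric extension to $J\cD_N$. \finprf

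The operator $U(y)$ moves the gas to the right by $y$, or equivalently moves the defects to the left. The theorem says that this can be done without changing the energy. By \eqref{qx}, the variables of a moving defect obey the $x$-part of the B\"acklund transformation.

\subsection{Quantization of the B\"acklund parameter}

We obtained \eqref{positive} from a particular choice of defect space. The next result shows that it is forced by the wall relations alone.

\begin{proposition}\label{nogo}
Consider one defect on the line, with $b\ne0$ violating \eqref{positive}. There are $N$ and $f\in\cT_N$ such that the admissible solution of $\partial_yF=-DF$, $F(0)=f$, satisfies $\|F(y)\|\to\infty$ as $y\to+\infty$. Hence this flow is not the compression to $\cF_N$ of a unitary group, whatever states are added at the defect.
\end{proposition}
\prf There is $N\ge1$ with $\kappa_1,\dots,\kappa_{N-1}>0$ and $\kappa_N<0$. Take $f$ supported in $(-\infty,\xi)^N$, so that $F(y)=\tau_y\star f$. Put $\phi_m=w^mF$ and $\gamma_m=iam+\kappa_m/2$. From \eqref{A2} and $\sigma=w+2u$,
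\begin{equation}\label{cascade}
\partial_y\phi_m=-(D+\gamma_m)\phi_m-\kappa_m\,u\phi_{m-1}\,.
\end{equation}
Integrate along characteristics in the region where all particles are to the left of $\xi$. With $y_{N+1}=y$, this gives
\[
\phi_N(y)=(-1)^N\kappa_1\cdots\kappa_N\sqrt{N!}\int_{0<y_1<\dots<y_N<y}f(\xi-y_1,\dots,\xi-y_N)\,e^{-\sum_m\gamma_m(y_{m+1}-y_m)}\,dy_1\cdots dy_N\,.
\]
For suitable $f$ and large $y$, this is a nonzero multiple of $e^{-\gamma_Ny}$. So $|\phi_N(y)|\to\infty$.

Let $C$ be a chamber with $x_1<\dots<x_N$ and $x_1<\xi$. In the nonzero terms of \eqref{sum_images}, all normals have a nonnegative first coordinate. So $x_1$ is bounded below on the support of $f^C$, and $F(y)$ vanishes on $C$ for large $y$. Then $u\phi_m=0$ for all $m$, and \eqref{cascade} gives
\[
\frac{d}{dy}\|\phi_m\|^2=\|\phi_{m+1}\|^2-\kappa_m\|\phi_m\|^2\,.
\]
By descending induction, $\|\phi_m\|\to\infty$ for every $m\le N$, including $m=0$. \finprf

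In the normalization of \cite{CK}, the focusing field is $q=\sqrt\hbar\,\psi$ and $c=-\hbar$. The classical parameter $\beta$ is thus restricted to $\beta=\hbar s$ with $2s\in\NN$.

\section{Quantum NLS with defects: exact solution}\label{sec_solution}

We introduce the polynomials
\begin{equation}
A(\lda)=\prod_{r=1}^M(\lda-a_r+ib_r)\,,\qquad\bar A(\lda)=\prod_{r=1}^M(\lda-a_r-ib_r)\,,
\end{equation}
and note that \eqref{wall2} can be written as
\begin{equation}\label{wall3}
(\hp_j-a+ib)F_{C_+}=(\hp_j-a-ib)F_{C_-}\,.
\end{equation}
Throughout this section $N\ge1$ and $M\ge1$.

\subsection{The line: removal of the defects by a unitary transformation}

Let $X=\RR$ and $\xi_1<\dots<\xi_M$. On the line, the constructions above also apply without defects. They give the Lieb--Liniger Hamiltonian $H_0$ and the usual momentum $P_0$ on $\cF_N$, with a common core $\cD^0_N$.

\begin{theorem}\label{th_line}
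The strong limits
\[
W_\pm=\lim_{y\to\pm\infty}e^{iyP}\,\iota\,e^{-iyP_0}
\]
exist and are unitary operators from $\cF_N$ onto $\cH_N$. They satisfy $HW_\pm=W_\pm H_0$ and $PW_\pm=W_\pm P_0$. The operator $\bB=W_+^*W_-$, which carries the defects through the whole gas, satisfies on $\cD^0_N$
\begin{equation}\label{ratio}
\bB\,\prod_r\bQ(a_r-ib_r)=\prod_r\bQ(a_r+ib_r)\,.
\end{equation}
\end{theorem}
\prf We treat $W_+$. For $W_-$, exchange left and right and reverse $y$.

\emph{Existence.} Let $\cH^+$ consist of the vectors $\iota G$ with $G$ supported in $(\xi_M,\infty)^N$. Test functions supported there are dense in $\cH^+$, and their translates to the right solve $\partial_yF=-DF$ in $\cD_N$. So $U(y)$ is ordinary translation on $\cH^+$ for $y\ge0$. For $G$ with compact support, $e^{iyP}\iota e^{-iyP_0}G$ is therefore constant for large $y$. Thus $W_+$ exists, is isometric and intertwines the momenta. Its range is closed and contains $U(-y)\cH^+$ for every $y$.

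\emph{Intertwining of the Hamiltonians.} Choose $\alpha$ large enough for both $H$ and $H_0$, and let $f$ be a test function. By \eqref{cosine}, $G(t)=\cos(t\sqrt{H_0+\alpha})f$ is admissible without defects and is supported in a fixed compact set for $|t|\le t_0$. Its translate by a large $y$ avoids the defects. That translate lies in $\cD_N$ and solves the same wave equation, so
\[
\Gamma(t)\,\iota e^{-iyP_0}f=\iota e^{-iyP_0}G(t)\,.
\]
Applying $U(-y)$ gives $\Gamma(t)W_+f=W_+G(t)$. Hence $W_+$ intertwines the resolvents.

\emph{Surjectivity.} Take a unit vector $\Psi\in J\cD'_N$, and let $\la\,\cdot\,\ra_y$ denote expectation in $\Psi(y)=U(y)\Psi$. For $x$ not at a defect, let $N_x$ count the quanta to the left of $x$, including those held by defects. We claim that
\begin{equation}\label{flux}
\frac d{dy}\la N_x\ra_y=-\|\psi(x)\Psi(y)\|^2\,.
\end{equation}
The derivative is $-2\,{\rm Re}\la N_x\,iP\ra_y$, and we insert \eqref{JD}. At a given defect, put $N'=N_x+1$ if $\xi<x$ and $N'=N_x$ otherwise. Then $uN_x=N'u$, and the same holds for $v$ and $S$. In $2\,{\rm Re}\la N_x\,iP\ra_y$, integration by parts of $D$ leaves the form $u^\dagger N'u-v^\dagger N'v$ at this defect. It is cancelled by the real part of $N_xS^\dagger\sigma=w^\dagger N'\sigma$. Only the jump of $N_x$ at $x$ remains, and this gives \eqref{flux}.

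It follows that $\int_0^\infty\|\psi(x)\Psi(y)\|^2dy\le N$ for every such $x$. By Fatou's lemma, the same bound holds for $u_r$ and $v_r$. Since $\kappa_m>0$ for $0<m<d$, we have on $\cH_N$
\[
\la n_r\ra_y\le{\rm const}\,\|S_r\Psi(y)\|^2={\rm const}\,\|(v_r-u_r)\Psi(y)\|^2\,.
\]
So $\la n_r\ra_y$ is integrable over $y\ge0$. Choose $x_1>\xi_M$, and choose $x_0<\xi_1$ with $\la N_{x_0}\ra_0=0$. By \eqref{flux}, $\la N_{x_0}\ra_y=0$ for all $y\ge0$. Hence
\[
\la N_{x_1}\ra_y=\int_{x_0}^{x_1}\|\psi(x)\Psi(y)\|^2dx+\sum_r\la n_r\ra_y
\]
is integrable. It is also nonincreasing, so it tends to zero. It bounds the squared distance from $\Psi(y)$ to $\cH^+$. Therefore $\Psi$ lies in the range of $W_+$. As $J\cD'_N$ is dense, $W_+$ is unitary.

\emph{The Baxter operators.} For $G\in\cD^0_N$, define on each chamber
\[
F(y)=\prod_{j,r}\big(\hp_j-a_r+ib_r\,{\rm sgn}(\xi_r-x_j)\big)\,e^{-iyP_0}G\,.
\]
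This satisfies \eqref{wall3} by construction. It satisfies \eqref{wall1} because the differential operator is the same on both sides of a particle wall. So $F$ is an admissible solution of $\partial_yF=-DF$. For large $\pm y$ its support avoids the defects, and
\[
F(y)=(-1)^{NM}e^{-iyP_0}\prod_r\bQ(a_r\pm ib_r)\,G\,.
\]
By Proposition \ref{unique}, $F(y)\in\cD_N$ for all $y$, and so $JF(y)=U(y)JF(0)$. Thus the two vectors $W_\pm\prod_r\bQ(a_r\pm ib_r)G$ are both equal to $(-1)^{NM}JF(0)$. This is \eqref{ratio}. \finprf

The spectral resolution of $H$ is therefore that of $H_0$, which is known for both signs of $c$ \cite{HO}. In particular, the defects create no bound states. Formula \eqref{ratio} shows that each rapidity $p$ acquires the transmission factor $\bar A(p)/A(p)$.

\subsection{The circle: Baxter's equation and completeness}

Let $X=\RR/L\ZZ$, with the origin chosen so that $0<\xi_1<\dots<\xi_M=L$. Let $C_0$ be the chamber $0<x_1<\dots<x_N<\xi_1$. For a monic polynomial $Q(\lda)=\prod_{j=1}^N(\lda-p_j)$, the Bethe function \cite{LL} is
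\begin{equation}\label{chi}
\chi_Q(x)=\sum_{\pi\in S_N}\ \prod_{i<j}\Big(1+\frac{ic}{p_{\pi i}-p_{\pi j}}\Big)\,e^{i\sum_jp_{\pi j}x_j}\,.
\end{equation}
It is an antisymmetric entire function of $p$ divided by the Vandermonde determinant. It is thus entire in the coefficients of $Q$, and repeated roots are allowed. Counting degrees in $p$ gives $\chi_Q(0)=N!$. Moreover $\bQ(\lda)\chi_Q=Q(\lda)\chi_Q$, and $(\partial_{j+1}-\partial_j-c)\chi_Q$ is antisymmetric in $x_j,x_{j+1}$.

We say that $Q$ solves \emph{Baxter's equation} if there is an entire function $t(\lda)$ such that
\begin{equation}\label{baxter}
t(\lda)\,Q(\lda)=e^{-i\lda L/2}A(\lda)\,Q(\lda+ic)+e^{i\lda L/2}\bar A(\lda)\,Q(\lda-ic)\,.
\end{equation}
We need two facts about $\chi_Q$. The first is known (see \cite{EOS}), and we include a short proof.

\begin{lemma}\label{bethe}
\begin{enumerate}
\item Let $F_0$ be real analytic on $\RR^N$, with $\bQ(\lda)F_0=Q(\lda)F_0$ and $(\partial_{j+1}-\partial_j-c)F_0=0$ on $x_j=x_{j+1}$ for all $j$. Then $F_0=F_0(0)\chi_Q/N!$.
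\item The polynomial $Q$ solves Baxter's equation if and only if
\begin{equation}\label{period}
\big[A(\hp_1)\chi_Q\big](x,x')=\big[\bar A(\hp_N)\chi_Q\big](x',x+L)\qquad\text{for all }x\in\RR,\ x'\in\RR^{N-1}.
\end{equation}
\end{enumerate}
\end{lemma}
\prf For the first claim, subtract a multiple of $\chi_Q$ so that $F_0(0)=0$. Suppose $F_0\neq0$, and let $g$ be its lowest nonzero homogeneous Taylor term. Then $\Delta g=0$, and the normal derivative of $g$ vanishes on each hyperplane $x_j=x_{j+1}$. By Schwarz reflection, $g$ is symmetric. So $\bar g(\partial)F_0$ is a multiple of $F_0$ and vanishes at $0$. But its value at $0$ is $\bar g(\partial)g>0$, a contradiction.

For the second claim, put
\[
Y(\lda)=A(\lda)Q(\lda+ic)+e^{i\lda L}\bar A(\lda)Q(\lda-ic)\,,\qquad Q_\lda(z)=\frac{Q(z)-Q(\lda)}{z-\lda}\,.
\]
For distinct roots, group the terms of \eqref{chi} by the value of $\pi1$ on the left of \eqref{period}, and by the value of $\pi N$ on the right. Use $\prod_{l\ne j}\big(1\pm\frac{ic}{p_j-p_l}\big)=\frac{Q(p_j\pm ic)}{\pm ic\,Q'(p_j)}$. The difference of the two sides becomes
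\[
\frac1{ic}\oint\frac{d\lda}{2\pi i}\ e^{i\lda x}\,\frac{Y(\lda)}{Q(\lda)}\,\chi_{Q_\lda}(x')\,,
\]
where the contour encloses all roots. By continuity, this holds for every $Q$. If $Y/Q$ is entire, the integral vanishes. Conversely, suppose that it vanishes. Setting $x'=0$ and differentiating in $x$ gives $\oint\lda^k\,(Y/Q)\,d\lda=0$ for all $k\ge0$. So $Y/Q$ has no poles. \finprf

\begin{theorem}\label{th_circle}
\begin{enumerate}
\item The space $\cH_N$ has an orthonormal basis of vectors $JF_Q$, with $F_Q\in\cD_N$, labelled by pairwise distinct real monic polynomials $Q(\lda)=\prod_{j=1}^N(\lda-p_j)$, such that
\[
\bQ(\lda)F_Q=Q(\lda)F_Q\,,\qquad HJF_Q=\Big(\sum_jp_j^2\Big)JF_Q\,,\qquad PJF_Q=\Big(\sum_jp_j\Big)JF_Q\,.
\]
On $C_0$, the function $F_Q$ is a nonzero multiple of $\chi_Q$.
\item Every label $Q$ solves Baxter's equation. Identity \eqref{ratio} holds on each basis vector, with $\bB=e^{-iLP}$ the transport of the defects once around the circle.
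\item Every monic solution of Baxter's equation of degree $N$ that has no common root with $A$ is a label.
\item If $M=1$, an arbitrary monic solution of degree $N$ is a label if and only if $N<d$ or
\begin{equation}\label{singular}
\sum_{k=0}^d(-1)^k\binom dk\,\chi_Q(\underbrace{0,\dots,0}_{N-k},\underbrace{L,\dots,L}_k)=0\,.
\end{equation}
\end{enumerate}
\end{theorem}
\prf \emph{Step 1: simultaneous diagonalization.} Let $e$ be a real symmetric polynomial and let $f,g\in\cT_N$. By \eqref{cosine}, the top component of $\Gamma(t)\iota f$ is $\mu_t\star f$. Integration by parts and \eqref{commute} give
\[
\la\iota e(\hp)g,\Gamma(t)\iota f\ra=\la\iota g,\Gamma(t)\iota e(\hp)f\ra\,.
\]
Let $\Pi$ be the projection onto an eigenspace of $H$, with eigenvalue $E$. It has finite rank. Averaging in $t$ against $2\cos(t\sqrt{E+\alpha})$ gives
\begin{equation}\label{Pi}
\la\iota e(\hp)g,\Pi\iota f\ra=\la\iota g,\Pi\iota e(\hp)f\ra\,.
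\end{equation}
An eigenvector orthogonal to $\iota\cT_N$ has zero top component, so it vanishes. Hence the vectors $\Pi\iota f$ fill the eigenspace. By \eqref{Pi}, the map $\Pi\iota f\mapsto\Pi\iota e(\hp)f$ is well defined and Hermitian. These maps commute, because the $e(\hp)$ commute on $\cT_N$. We diagonalize them simultaneously in each eigenspace. By Proposition \ref{prop_H}, this gives an orthonormal basis of $\cH_N$.

\emph{Step 2: the basis vectors are admissible.} Let $\Psi$ be a basis vector and $F$ its top component. By construction, $\bQ(\lda)F=Q(\lda)F$ as distributions in each chamber, for some real monic $Q$. The polynomial $\bQ(\lda)$ vanishes at $\lda=\hp_j$, so $Q(\hp_j)F=0$ for every $j$. Thus $F$ is an exponential polynomial on each chamber. We take $F_C$ to be this exponential polynomial.

For any smooth symmetric $G$ on $X^N$, the vector $\iota G$ lies in $\cH^1_N$, so $h(\iota G,\Psi)=E\la G,F\ra$. Taking $G\in\cT_N$ gives $-\Delta F=EF$. Taking $G$ supported near a point of a particle facet and its images gives the contact condition. Green's formula then leaves
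\[
\sum_{\rm defects}\la\psi(\xi)G,(w'-iaw-b\sigma)F\ra=0\,,
\]
so $K_0F=0$ at each defect. Since $DF$ and $\Delta F$ are multiples of $F$, Lemma \ref{criterion} shows that $F$ is admissible. By \eqref{defJ}, $F\in\cD_N$ and $\Psi=JF$. By analyticity, the wall relations for the $F_C$ hold on all of $\RR^N$. By Lemma \ref{bethe}, $F_{C_0}$ is a multiple of $\chi_Q$.

\emph{Step 3: unique continuation.} We show that if $F\in\cD_N$ satisfies $\bQ(\lda)F=Q(\lda)F$ and vanishes on $C_0$, then $F=0$. For $M=1$ this is clear, as every chamber is an image of $C_0$. Let $M\ge2$ and $I=(\xi_1,\xi_M)$, and suppose that $F\neq0$. Let $k$ be the least number such that $F$ is not identically zero with exactly $k$ particles in $I$. Then $k\ge1$.

For distinct points $z_1,\dots,z_{N-k}$ of $(0,\xi_1)$, put $G_z(x)=F(x,z)$ for $x\in I^k$, and extend $G_z$ by zero to $\RR^k$. Then $G_z$ lies in the space $\cD_k$ of the model \emph{on the line} with the same defects. Indeed, by the minimality of $k$, $F(x,z)$ vanishes as soon as some $x_j$ leaves $I$. So the wall relations and the conditions $w_r^{d_r}G_z=0$ are inherited from $F$, including those at $\xi_1$ and $\xi_M$.

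As $F$ is piecewise an exponential polynomial, the $G_z$ span a nonzero space of finite dimension. This space is stable under $D$, because
\[
DG_z=i\Big(\sum_jp_j\Big)G_z-\sum_l\partial_{z_l}G_z\,.
\]
So $P$ has an eigenvector in the $k$-particle sector on the line. This contradicts Theorem \ref{th_line}, since $P_0$ has none.

Consequently no basis vector vanishes on $C_0$. If two basis vectors had the same $Q$, a nontrivial combination of them would vanish on $C_0$, which is impossible. This proves part 1.

\emph{Step 4: Baxter's equation.} Start in $C_0$ and move $x_N$ to the right across $\xi_1,\dots,\xi_M$. In the chamber $C_1$ so reached, $F_{C_1}(x',x+L)=F_{C_0}(x,x')$. Composing the relations \eqref{wall3} gives $A(\hp_N)F_{C_1}=\bar A(\hp_N)F_{C_0}$. This is \eqref{period}, so $Q$ solves Baxter's equation.

Now translate a generic point of a chamber $C$ by $(L,\dots,L)$, into a chamber $C'$. Each particle crosses each defect once, and no particle wall is crossed. Hence $\prod_jA(\hp_j)F_{C'}=\prod_j\bar A(\hp_j)F_C$. By periodicity, $F_{C'}=e^{-iL\sum p_j}F_C$. Therefore
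\[
e^{-iL\sum p_j}\prod_rQ(a_r-ib_r)=\prod_rQ(a_r+ib_r)\,,
\]
which completes part 2.

\emph{Step 5: the converse.} Let $Q$ solve Baxter's equation and have no common root with $A$. Each $\hp_j-a_r+ib_r$ is then invertible on the functions annihilated by $Q(\hp_j)$, and its inverse is a polynomial in $\hp_j$. For $0<x_1<\dots<x_N<L$, define chamber by chamber
\begin{equation}\label{eigen}
F=\prod_{j=1}^N\ \prod_{r:\ \xi_r<x_j}\frac{\hp_j-a_r-ib_r}{\hp_j-a_r+ib_r}\ \chi_Q\,,
\end{equation}
and extend $F$ by symmetry and periodicity. If no defect lies between $x_j$ and $x_{j+1}$, the operator in \eqref{eigen} is symmetric in these two variables. So the contact condition holds. Relation \eqref{wall3} holds at $\xi_r$ for $r<M$ by construction. At $\xi_M$ it follows from \eqref{period}: apply $\prod_{r<M}(\hp-a_r+ib_r)^{-1}$ in the variable $x$, and the factors of \eqref{eigen} in the variables $x'$. Since $\bQ(\lda)F=Q(\lda)F$, Lemma \ref{criterion} shows that $F$ is admissible.

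If $d_r<\infty$, then \eqref{A4} at $\lda=a_r-ib_r$ gives $Q(a_r-ib_r)\,w_r^{d_r}F=0$. So $F\in\cD_N$. The vector $JF$ is an eigenvector of $H$, and hence a finite combination of basis vectors. Applying $\bQ(\lda)$ shows that $Q$ is one of their labels. This proves part 3.

If $M=1$, no inverse is used in this construction. So $F$ is admissible for every solution $Q$, and $Q$ is a label exactly when $F\in\cD_N$. This is automatic for $N<d$. For $N\ge d$ it means that $G=w^dF$ vanishes. By \eqref{A4}, $Q(\lda)G=Z(\lda)\bQ(\lda)G$. If $G\ne0$, then $Z$ divides $Q$, and Lemma \ref{bethe} applied to $Q/Z$ gives $G(0)\ne0$. Finally, $G(0)$ is a nonzero constant times the sum in \eqref{singular}. This proves part 4. \finprf

The coefficients of $\bQ(\lda)$, acting by $JF\mapsto J\bQ(\lda)F$ on the span of this basis, are thus $N$ commuting essentially self-adjoint conserved quantities with simple joint spectrum. For repulsive coupling the labels can be listed.

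\begin{corollary}\label{cor_rep}
Let $c>0$. For each choice of $I_1<\dots<I_N$ in $\ZZ+\frac12(N+M+1)$, the Bethe equations
\begin{equation}\label{BAE}
Lp_j+2\sum_{r=1}^M\arctan\frac{p_j-a_r}{b_r}+2\sum_{l=1}^N\arctan\frac{p_j-p_l}c=2\pi I_j\,,\qquad j=1,\dots,N\,,
\end{equation}
have a unique real solution. The corresponding vectors $JF$, with $F$ given by \eqref{eigen}, form an orthogonal basis of $\cH_N$. In particular, the spectrum does not depend on the positions of the defects.
\end{corollary}
\prf Let $Q$ be a label, and let $\lda$ be a root with the largest imaginary part. If ${\rm Im}\,\lda>0$, then $Q(\lda+ic)\ne0$, $|Q(\lda+ic)|\ge|Q(\lda-ic)|$ and $|A(\lda)|>|e^{i\lda L}\bar A(\lda)|$. So $Y(\lda)\ne0$, contrary to Baxter's equation. As $Q$ is real, all its roots are therefore real.

Now let $Q$ be any monic polynomial with real roots. Let $\vartheta(\lda)$ be the left-hand side of \eqref{BAE} with $p_j$ replaced by $\lda$ and the $p_l$ kept fixed. On the real axis,
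\[
Y(\lda)=A(\lda)Q(\lda+ic)\big(1+(-1)^{N+M}e^{i\vartheta(\lda)}\big)\,.
\]
Since $\vartheta'>0$, the real zeros of $Y$ are simple. So $Y/Q$ is entire exactly when the roots are distinct and, taken in increasing order, satisfy \eqref{BAE} with increasing $I_j$ of the stated type. Such a $Q$ has no common root with $A$, so it is a label.

Existence and uniqueness follow by the argument of Yang and Yang \cite{YY}. Equations \eqref{BAE} are the critical point equations of a function whose Hessian is at least $L$ times the identity. \finprf

\noindent\textit{Remark:} For $c<0$, condition \eqref{singular} cannot be dropped. Take one defect of spin $\frac12$, so that $c=-2b$, and take $N=2$. The polynomial $Q=(\lda-a)^2+b^2$ solves \eqref{baxter} for every $L$, and $\chi_Q=2e^{ia(x_1+x_2)-b(x_2-x_1)}$. By \eqref{singular}, it is a label if and only if $\cos aL=e^{-bL}$.

\section{Concluding remarks}

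We have shown that the frozen B\"acklund defects of NLS have an exactly solvable quantum version. The classical descriptions of the defect all appear in it. The sewing condition of \cite{AD} defines the domain of the energy form. The B\"acklund conditions of \cite{CZ,VC} are the Heisenberg equations. The classical symbol of the defect term in \eqref{form} is, up to a constant,
\[
\Omega\,(|u|^2+|v|^2)+\frac{a^2\Omega}c-\frac{\Omega^3}{3c}+ia(\bar uv-\bar vu)\,.
\]
For $c=-1$, this is the potential of the defect Lagrangian that \cite{CK} interprets as a generating function. The link with the $Q$ operator anticipated there takes the precise form \eqref{ratio}.

Our quantization uses the equal-time commutator. We have not quantized the equal-space bracket of \cite{CK}, and we have not proved convergence to the classical dynamics as $\hbar\to0$. We have considered only defects that possess an empty state. For attractive coupling and $M\ge2$, the basis of Theorem \ref{th_circle} is complete, but we have no closed criterion like \eqref{singular} to decide whether a solution of Baxter's equation sharing a root with $A$ is a label.

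Corollary \ref{cor_rep} gives a rigorous starting point for the thermodynamics of these impurities. The method of images uses only first order relations across the walls, so it may also apply to defects combined with integrable boundaries.

\end{document}
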